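\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcR}{\mathcal R}
\newcommand{\tH}{\widetilde H}
\newcommand{\hB}{\widehat B}
\newcommand{\hPi}{\widehat\Pi}
\newcommand{\qi}[1]{[#1]_{qt}}
\DeclareMathOperator{\ad}{ad}

\title{A transfer operator for $(q,t)$-tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

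\begin{document}

\begin{abstract}
Ben Dali, Bonzom and Do\l\k{e}ga characterized the $(q,t)$-tau function by a
system of differential equations built from sums over alternating lattice
paths. We give a short proof of their theorem. We show that their sums over
paths are the Garsia--Haiman--Tesler operators $D_\ell$, conjugated by an
operator that is diagonal on Macdonald polynomials. This follows from one
commutation relation for the transfer operator of the paths and a dimension
count. We also recover their commutator formula, and we determine all the
solutions of the system.
\end{abstract}

\maketitle

\section{Introduction}

The generating series of weighted Hurwitz numbers are sums of Schur functions
in which each partition is weighted by a product over its cells. Chapuy and
Do\l\k{e}ga~\cite{CD} found explicit differential equations for the Jack
deformation of these series. Ben Dali, Bonzom and Do\l\k{e}ga~\cite{BBD} then
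treated the Macdonald deformation, which they call the $(q,t)$-tau function.
Their equations involve operators indexed by lattice paths, which represent the
elements of the shuffle algebra introduced by Negu\c{t}~\cite{Neg}.

Most of the proof in~\cite{BBD} goes into showing that certain sums of path
operators are nested commutators. This requires rules for extending paths and
for moving particles along them, an induction on the Jacobi identity with a
case analysis, and a symmetrization \cite[Section~4]{BBD}. The purpose of this
paper is to give a proof that needs none of these steps. It contains the
following.

\begin{enumerate}
\item We prove directly that the operators in the equations are conjugates of
the operators $D_\ell$ of~\cite{GHT} (Theorem~\ref{thm:conj}).
\item We deduce the main theorem of~\cite{BBD}, that is, both the equations and
the uniqueness of their solution, for arbitrary weights
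(Theorem~\ref{thm:main}).
\item As applications, we obtain the commutator formula of~\cite{BBD} in a few
lines, and we find all the solutions of the equations when no normalization is
imposed.
\end{enumerate}

No result of~\cite{BBD} is used. We only quote the classical properties of
Macdonald polynomials listed in Theorem~\ref{thm:Mac}.

\subsection{Path operators}\label{sub:paths}

We begin with the definitions of~\cite{BBD}. Let $\Lambda=\bigoplus_n\Lambda_n$
be the graded algebra of symmetric functions in an alphabet $X$ over
$\QQ(q,t)$. We use plethystic notation and put $M:=(1-q)(1-t)$. For $m\geq0$,
the \emph{step operators} are
\[
\mcO(m):=(-1)^me_m[X],\qquad \mcO(-m):=h_m[MX]^\perp,
\]
where $\perp$ is the adjoint of multiplication for the Hall scalar product.

An \emph{alternating path} $\gamma$ starts at $(0,0)$ and has steps
$(1,\gamma_1),\dots,(1,\gamma_{2n})$, with integers
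$\gamma_{2i-1}\geq0\geq\gamma_{2i}$. Its points of even abscissa are
\emph{valleys}, and the others are \emph{peaks}. For $\beta\in\ZZ^n$, the
\emph{$\beta$-heights} of the valleys are
\[
k_i:=(\gamma_1+\dots+\gamma_{2i})-(\beta_1+\dots+\beta_i),
\qquad 0\leq i\leq n.
\]
Let $\mathbf R_\beta$ be the set of alternating paths with $2n$ steps such that
all $k_i\geq0$ and $k_n=0$. Equivalently, $\gamma$ lies weakly above the
alternating path with steps $\max(0,\beta_i),\min(0,\beta_i)$ and has the same
endpoints. Indeed, each peak of that path is level with the higher of its two
adjacent valleys, so it suffices to compare valleys.

\begin{defi}[\cite{BBD}]
The \emph{path operator} indexed by $\beta\in\ZZ^n$ is
\[
\mcR_\beta:=\sum_{\gamma\in\mathbf R_\beta}(qt)^{k_0+\dots+k_n}\,
\mcO(\gamma_1)\cdots\mcO(\gamma_{2n}).
\]
\end{defi}

For degree reasons, only finitely many terms are nonzero on a given symmetric
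function. The same holds for the sums of products of operators $D_k$ that
appear below.

Suppose that $\beta\in\ZZ_{>0}\times\ZZ_{\geq0}^{n-1}$ has sum $\ell$. Place
$\beta_i$ particles on the $i$-th peak, and let $1=s_1\leq\dots\leq s_\ell$ be
the positions of the particles. Put $s_{\ell+1}:=n$ and
$\alpha_i:=s_{i+1}-s_i$. Every $\alpha\in\ZZ_{\geq0}^\ell$ comes from exactly
one such $\beta$, and one sets $\mcQ_\alpha:=\mcR_\beta$. For instance,
$\mcQ_{(1,0,2,0)}=\mcR_{(1,2,0,1)}$. If we write a letter $L$ for each peak,
followed by a letter $w$ for each of its particles, the relation between
$\beta$ and $\alpha$ becomes the equality of words
\begin{equation}\label{eq:words}
(Lw^{\beta_1})\cdots(Lw^{\beta_n})=L\,(wL^{\alpha_1})\cdots(wL^{\alpha_\ell}).
\end{equation}

\subsection{The \texorpdfstring{$(q,t)$}{(q,t)}-tau function}

Let $\KK:=\QQ(q,t)\llbracket u_1,u_2,\dots,v_1,v_2,\dots\rrbracket$ and
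$\Lambda^\KK:=\KK\otimes\Lambda$, and set
\[
G_1(\hbar):=1+\sum_{i\geq1}u_i\hbar^i,\qquad
G_2(\hbar):=1+\sum_{i\geq1}v_i\hbar^i,\qquad G:=G_1/G_2.
\]
The letter $F$ always stands for $G_1$ or $G_2$, and we write
$F(\hbar)=\sum_{i\geq0}a_i\hbar^i$. For a partition $\lambda$, put
$F(\lambda):=\prod_{(i,j)\in\lambda}F(q^{j-1}t^{i-1})$. This is a unit of
$\KK$, since its constant term is $1$. The \emph{$(q,t)$-tau function} is
\[
\tau_G(z,X,Y):=\sum_\lambda z^{|\lambda|}\,\frac{G_1(\lambda)}{G_2(\lambda)}\,
\frac{\tH_\lambda[X]\tH_\lambda[Y]}{\langle\tH_\lambda,\tH_\lambda\rangle_*},
\]
where the $\tH_\lambda$ are the modified Macdonald polynomials and
$\langle\cdot,\cdot\rangle_*$ is the star scalar product (see
Section~\ref{sub:Mac}). For $\ell\geq1$, let
\[
\A_F^{(\ell)}:=\sum_{\alpha\in\ZZ_{\geq0}^\ell}
a_{\alpha_1}\cdots a_{\alpha_\ell}\,\mcQ_\alpha .
\]
We study the following system, in which the unknown $\Phi$ lies in
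$(\Lambda_X^\KK\otimes_\KK\Lambda_Y^\KK)\llbracket z\rrbracket$ and $*$ denotes
the adjoint for the star scalar product:
\begin{equation}\label{eq:system}
z^\ell\A_{G_1}^{(\ell)}(X)\cdot\Phi=\bigl(\A_{G_2}^{(\ell)}(Y)\bigr)^*\cdot\Phi
\qquad\text{for all }\ell\geq1.
\end{equation}

\begin{thm}[{\cite[Theorem~1.9]{BBD}}]\label{thm:main}
The series $\tau_G$ is a solution of~\eqref{eq:system}, and it is the only
solution with $\Phi(z,X,0)=1$. In particular, it is the only solution with
$[z^0]\Phi=1$ in which $z$ records the degree, meaning that $[z^n]\Phi$ is
homogeneous of degree $n$ in $Y$.
\end{thm}

\begin{rmk}\label{rmk:norm}
The statement in~\cite{BBD} mentions only the condition $[z^0]\Phi=1$. The
convention that $z$ records the degree is implicit in the proof given there.
Some convention of this kind is necessary, because $(1+z)\tau_G$ also solves
\eqref{eq:system}. Proposition~\ref{prop:all} shows that such a scalar factor
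is the only possible ambiguity.
\end{rmk}

Define operators $D_k$ and $\Pi_F$ by
\begin{equation}\label{eq:D}
D(z)f=\sum_{k\in\ZZ}z^kD_kf:=\Omega[-zX]\,f[X+M/z],\qquad
\Pi_F\tH_\lambda:=F(\lambda)\tH_\lambda,
\end{equation}
where $\Omega:=\sum_{n\geq0}h_n$. We will derive Theorem~\ref{thm:main} from
the following identity, which in~\cite{BBD} is a consequence of the commutator
formula (see Section~5 there).

\begin{thm}\label{thm:conj}
For every $\ell\geq1$, we have $\A_F^{(\ell)}=\Pi_FD_\ell\,\Pi_F^{-1}$.
\end{thm}

The proof has three steps.
\begin{itemize}
\item We read~\eqref{eq:words} as an identity between operators on
$\Lambda[w]$, where $L$ is the transfer operator from one valley to the next.
Then $D_\ell$ corresponds to $Lw^\ell$, and $\A_F^{(\ell)}$ corresponds to
$L(wF(L))^\ell$.
\item We extend the Macdonald operator to $\Lambda[w]$ so that it commutes
with $L$. The two operators have a common eigenbasis, indexed by the edges of
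Young's lattice.
\item This basis gives an extension of $\Pi_F$ which commutes with $L$ and
conjugates $w$ into $wF(L)$. All values of $\ell$ are thus handled at once.
\end{itemize}

\subsection{Relation to earlier work}

The idea of the second step is due to Chapuy and Do\l\k{e}ga. In the Jack case,
they extend the Laplace--Beltrami operator to a space with a catalytic
variable, where it commutes with their operator $\Lambda_Y$
\cite[Section~4]{CD}. The operator $L$ is a variant of the Lax operator of
Nazarov and Sklyanin~\cite{NS}. Eigenbases of Lax operators indexed by a
partition and an addable cell were found by Mickler and Moll~\cite{MM} in the
Jack case, and by Mickler~\cite{Mic} in the Macdonald case. The latter paper
also describes how the auxiliary variable acts on this basis. Both papers rely
on theorems of Nazarov and Sklyanin about the resolvent. We borrow their
dimension count, but we obtain the eigenvalues from the Pieri rule instead.
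Related bases appear geometrically in~\cite{CGM}.

The first step is a matrix form of the decomposition by valley heights in
\cite[Section~2.2]{BBD}. It is close to the work of D'Adderio, Interdonato,
Iraci and Pagaria~\cite{DIIP}, who express the Negu\c{t} operators inside the
Dyck path algebra. Finally, Section~\ref{sec:equations} follows the duality and
specialization arguments of \cite[Section~3]{BBD}, which become shorter once
the weights have been conjugated away. Our contribution is the direct proof of
Theorem~\ref{thm:conj} in Section~\ref{sec:conj}, together with
Proposition~\ref{prop:all}.

\subsection{Outline of the paper}

Section~\ref{sec:transfer} introduces the transfer operator.
Section~\ref{sec:equations} deduces Theorem~\ref{thm:main} from
Theorem~\ref{thm:conj}, which is proved in Section~\ref{sec:conj}.
Section~\ref{sec:appl} contains the two applications, and is not needed for the
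main theorem.

\section{Path operators and the transfer operator}\label{sec:transfer}

\subsection{Preliminaries}

Since $f[X+M/z]=\sum_{m\geq0}z^{-m}h_m[MX]^\perp f$, the
definition~\eqref{eq:D} says that
\begin{equation}\label{eq:twosteps}
D_k=\sum_{\substack{a\geq0\geq b\\ a+b=k}}\mcO(a)\mcO(b).
\end{equation}
In particular, $D_k$ is homogeneous of degree $k$. We write
\[
\qi r:=1+qt+\dots+(qt)^{r-1}\quad\text{for }r>0,\qquad
\qi r:=0\quad\text{for }r\leq0.
\]
The two relations below are standard.

\begin{lem}
For all $a,b\in\ZZ$, we have
\begin{align}
[D_a,e_1]&=MD_{a+1},\label{eq:De}\\
[D_a,D_b]&=M\sum_{r\geq1}\qi r\,\bigl(D_{b+r}D_{a-r}-D_{a+r}D_{b-r}\bigr).
\label{eq:DD}
\end{align}
\end{lem}

\begin{proof}
The first one follows from $e_1[X+M/z]=e_1+M/z$. For the second one,
applying~\eqref{eq:D} twice gives
\[
\Omega[My/z]\,D(z)D(y)f=\Omega[-(z+y)X]\,f[X+M/z+M/y],
\]
which is symmetric in $z$ and $y$. Moreover,
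\[
\Omega[Mx]=\frac{(1-qx)(1-tx)}{(1-x)(1-qtx)}
=1+\frac{Mx}{(1-x)(1-qtx)}=1+M\sum_{r\geq1}\qi r\,x^r.
\]
Taking the coefficient of $z^ay^b$, we see that
$D_aD_b+M\sum_{r\geq1}\qi rD_{a+r}D_{b-r}$ is symmetric in $a$ and $b$.
\end{proof}

\subsection{The transfer operator}

Let $W:=\Lambda[w]=\bigoplus_nW_n$, graded by total degree with $\deg w=1$. We
regard $\Lambda$ as a subspace of $W$, and we let $\pi\colon W\to\Lambda$ be
the evaluation at $w=0$. An operator $T$ on $W$ is described by a matrix
$(T_{ij})_{i,j\geq0}$ of operators on $\Lambda$, through
$T(fw^j)=\sum_i(T_{ij}f)\,w^i$.

\begin{defi}
The \emph{transfer operator} $L$ is the operator on $W$ with entries
\[
L_{ij}:=(qt)^iD_{j-i}.
\]
\end{defi}

It preserves each of the finite-dimensional spaces $W_n$. Hence
$F(L)=\sum_ia_iL^i$ is a well-defined operator on $\KK\otimes W$.

\begin{prop}\label{prop:transfer}
For $f\in\Lambda$ and $\beta\in\ZZ^n$, we have
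$\mcR_\beta f=\pi(Lw^{\beta_1})\cdots(Lw^{\beta_n})f$ whenever all
$\beta_i\geq0$. Consequently, for $\ell\geq1$,
\begin{equation}\label{eq:transfer}
D_\ell f=\pi Lw^\ell f,\qquad \A_F^{(\ell)}f=\pi L\bigl(wF(L)\bigr)^\ell f.
\end{equation}
\end{prop}

\begin{proof}
Fixing the heights $k_i$ of a path amounts to fixing the sums
$\gamma_{2i-1}+\gamma_{2i}=\beta_i+k_i-k_{i-1}$. By~\eqref{eq:twosteps}, the
paths with these heights contribute to $\mcR_\beta$ the product, from left to
right over $i=1,\dots,n$, of the operators
\[
(qt)^{k_{i-1}}D_{\beta_i+k_i-k_{i-1}}=(Lw^{\beta_i})_{k_{i-1},k_i}.
\]
Summing over $k_1,\dots,k_{n-1}\geq0$, with $k_0=k_n=0$, gives the $(0,0)$
entry of the matrix product. This proves the first claim. The formula for
$D_\ell$ says that $L_{0\ell}=D_\ell$. By~\eqref{eq:words} we have
$\mcQ_\alpha f=\pi L(wL^{\alpha_1})\cdots(wL^{\alpha_\ell})f$, and the sum over
$\alpha$ gives the formula for $\A_F^{(\ell)}$.
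\end{proof}

\section{Functional equations and uniqueness}\label{sec:equations}

\subsection{Preliminaries}\label{sub:Mac}

The star scalar product is given in terms of the Hall scalar product by
$\langle f,g\rangle_*:=\langle f[X],g[-MX]\rangle$. We write
$\lambda\nearrow\nu$ when the partition $\nu$ is $\lambda$ with one cell added,
and we put
\[
B:=\frac{1-D_0}{M},\qquad B_\lambda:=\sum_{(i,j)\in\lambda}q^{j-1}t^{i-1}.
\]
The polynomials $B_\lambda$ are pairwise distinct.

\begin{thm}[\cite{Mac,GHT}]\label{thm:Mac}
The modified Macdonald polynomials have the following properties.
\begin{enumerate}
\item[(i)] The $\tH_\lambda$ with $|\lambda|=n$ form a basis of $\Lambda_n$
which is orthogonal for $\langle\cdot,\cdot\rangle_*$, and $\tH_\emptyset=1$.
\item[(ii)] We have $B\tH_\lambda=B_\lambda\tH_\lambda$.
\item[(iii)] We have
$e_1\tH_\lambda=\sum_{\lambda\nearrow\nu}d_{\lambda\nu}\tH_\nu$, where all the
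coefficients $d_{\lambda\nu}\in\QQ(q,t)$ are nonzero.
\end{enumerate}
\end{thm}

Property (ii) is \cite[Theorem~1.2]{GHT}. Property (iii) is the Pieri rule
\cite[VI, (6.24)]{Mac}, whose coefficients are explicit products of nonzero
factors. It carries over from $P_\lambda$ to $\tH_\lambda$, which is a nonzero
multiple of $P_\lambda[X/(1-t^{-1});q,t^{-1}]$.

In the rest of this section we prove Theorem~\ref{thm:main}, assuming
Theorem~\ref{thm:conj}.

\subsection{Functional equations}

A series $\Phi$ is determined by the $\KK$-linear map
\[
T_\Phi\colon\Lambda^\KK\to\Lambda^\KK\llbracket z\rrbracket,\qquad
T_\Phi f:=\langle\Phi,f[Y]\rangle_*,
\]
where the scalar product acts on the alphabet $Y$. By the definition of the
adjoint, the system~\eqref{eq:system} reads
$z^\ell\A_{G_1}^{(\ell)}T_\Phi=T_\Phi\A_{G_2}^{(\ell)}$. Put
$S_\Phi:=\Pi_{G_1}^{-1}T_\Phi\Pi_{G_2}$. By Theorem~\ref{thm:conj}, the system
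is equivalent to
\begin{equation}\label{eq:S}
z^\ell D_\ell\,S_\Phi=S_\Phi D_\ell\qquad\text{for all }\ell\geq1.
\end{equation}
For $\Phi=\tau_G$, orthogonality gives
$T_\Phi\tH_\lambda=z^{|\lambda|}G_1(\lambda)G_2(\lambda)^{-1}\tH_\lambda$. Thus
$S_\Phi$ acts on $\Lambda_n$ as multiplication by $z^n$. Since $D_\ell$ has
degree $\ell$, the equations~\eqref{eq:S} hold, and $\tau_G$ is a solution.

\subsection{Uniqueness}\label{sub:unique}

For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$, write
$D_\lambda:=D_{\lambda_1}\cdots D_{\lambda_k}$.

\begin{lem}\label{lem:basis}
The functions $D_\lambda\cdot1$ with $|\lambda|=n$ form a basis of $\Lambda_n$.
\end{lem}

\begin{proof}
Their matrix in the basis $(e_\mu)$ has entries in $\QQ[q,t]$. At $q=1$ the
translation in~\eqref{eq:D} is trivial, so $D_\ell$ becomes multiplication by
$(-1)^\ell e_\ell$. The matrix then becomes $(-1)^n$ times the identity, so its
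determinant is a nonzero polynomial.
\end{proof}

If $\Phi$ is any solution, then~\eqref{eq:S} gives
\[
S_\Phi(D_\lambda\cdot1)=z^{|\lambda|}D_\lambda\,S_\Phi(1)
=z^{|\lambda|}D_\lambda\,\Pi_{G_1}^{-1}\,\Phi(z,X,0).
\]
By Lemma~\ref{lem:basis}, a solution is therefore determined by $\Phi(z,X,0)$,
and we have $\tau_G(z,X,0)=1$. Finally, if $z$ records the degree, then
$\Phi(z,X,0)=[z^0]\Phi$. This proves Theorem~\ref{thm:main}.\qed

\section{Conjugating the \texorpdfstring{$D$}{D}-operators}\label{sec:conj}

\subsection{The commutation relation}

Since $W_n=\Lambda_n\oplus wW_{n-1}$, there is a unique degree-preserving
operator $\hB$ on $W$ such that
\begin{equation}\label{eq:hB}
\hB f=Bf\quad\text{for }f\in\Lambda,\qquad\text{and}\qquad \hB w=w(\hB+L).
\end{equation}
It preserves both $\Lambda$ and $wW$, so $\pi\hB=B\pi$.

\begin{prop}\label{prop:commute}
The operators $\hB$ and $L$ commute.
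\end{prop}

\begin{proof}
By~\eqref{eq:hB}, we have $\hB_{ij}=\delta_{ij}B$ if $i=0$ or $j=0$, and
$\hB_{i+1,j+1}=\hB_{ij}+L_{ij}$. As $L_{i-a,j-a}=(qt)^{-a}L_{ij}$, it follows
that
\[
\hB_{ij}=\delta_{ij}B+c_{ij}L_{ij},\qquad\text{where}\quad
c_{ij}=c_{ji}:=\sum_{a=1}^{\min(i,j)}(qt)^{-a}.
\]
Note that $(qt)^kc_{ik}=\qi k-\qi{k-i}$. Hence, with $b:=j-i$,
\begin{align*}
(qt)^{-i}\,[\hB,L]_{ij}
&=[B,D_b]+\sum_{k\geq0}(qt)^k(c_{ik}-c_{jk})\,D_{k-i}D_{j-k}\\
&=[B,D_b]+\sum_{k\geq0}\bigl(\qi{k-j}-\qi{k-i}\bigr)D_{k-i}D_{j-k}\\
&=-\frac1M[D_0,D_b]+\sum_{r\geq1}\qi r\,\bigl(D_{b+r}D_{-r}-D_rD_{b-r}\bigr).
\end{align*}
This is zero by the case $a=0$ of~\eqref{eq:DD}.
\end{proof}

\subsection{A common eigenbasis}

\begin{prop}\label{prop:eigen}
The space $W_n$ has a basis $(\xi_{\lambda\nu})$, indexed by the pairs
$\lambda\nearrow\nu$ with $|\lambda|=n$, such that
\[
\hB\,\xi_{\lambda\nu}=B_\lambda\,\xi_{\lambda\nu},\qquad
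L\,\xi_{\lambda\nu}=(B_\nu-B_\lambda)\,\xi_{\lambda\nu}.
\]
\end{prop}

\begin{proof}
Fix such a pair, and let $Z$ be the kernel of $\hB-B_\lambda$ in $W_n$. It
contains $\tH_\lambda$, and it is stable under $L$ by
Proposition~\ref{prop:commute}. For $\eta\in Z$, let $\varphi(\eta)$ be the
coefficient of $\tH_\nu$ in $\pi Lw\eta$. By~\eqref{eq:De},
\[
\pi Lw\tH_\lambda=D_1\tH_\lambda=(e_1B-Be_1)\tH_\lambda,
\]
so $\varphi(\tH_\lambda)=(B_\lambda-B_\nu)\,d_{\lambda\nu}\neq0$. On the other
hand,
\[
B\,\pi Lw=\pi\hB Lw=\pi L\hB w=\pi Lw\,(\hB+L),
\]
so $\varphi(L\eta)=(B_\nu-B_\lambda)\,\varphi(\eta)$ for all $\eta\in Z$. Thus
$B_\nu-B_\lambda$ is an eigenvalue of the transpose of $L|_Z$, and hence of
$L|_Z$. Let $\xi_{\lambda\nu}\in Z$ be a corresponding eigenvector.

These vectors are linearly independent, because their pairs of eigenvalues are
distinct. Let $N_n$ be their number, with $N_{-1}=0$. Every partition has one
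more addable cell than it has removable cells, so
$N_n=\dim\Lambda_n+N_{n-1}$. Since $W_n=\Lambda_n\oplus wW_{n-1}$, we conclude
that $N_n=\dim W_n$.
\end{proof}

\begin{example}
On $W_1$ the operator $\hB$ is the identity, while $L(e_1)=(1-M)e_1+qtMw$ and
$L(w)=-e_1+qtw$. The eigenvectors of $L$ are $e_1+t(1-q)w$ and $e_1+q(1-t)w$.
Their eigenvalues $q$ and $t$ correspond to the two cells that can be added to
the partition $(1)$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:conj}}

By Proposition~\ref{prop:eigen}, the operator $\hB$ is diagonalizable, with
eigenvalues $B_\lambda$. Let $\hPi$ be the operator on $\KK\otimes W$ that acts
on the $B_\lambda$-eigenspace of $\hB$ as multiplication by $F(\lambda)$. The
operator $\Pi_F$ is obtained from $B$ in the same way. Therefore the relations
$\hB|_\Lambda=B$, $\pi\hB=B\pi$ and $\hB L=L\hB$ imply
\[
\hPi|_\Lambda=\Pi_F,\qquad \pi\hPi=\Pi_F\pi,\qquad \hPi L=L\hPi .
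\]

Let $\xi=\xi_{\lambda\nu}$, and let $(i,j)$ be the cell of $\nu/\lambda$, so
that $L\xi=q^{j-1}t^{i-1}\xi$. We have $\hB w\xi=w(\hB+L)\xi=B_\nu\,w\xi$, and
hence
\[
\hPi w\xi=F(\nu)\,w\xi=F(q^{j-1}t^{i-1})F(\lambda)\,w\xi=wF(L)\,\hPi\xi .
\]
As these vectors form a basis, $\hPi w=wF(L)\hPi$. By~\eqref{eq:transfer}, for
every $f\in\Lambda$ we now get
\[
\Pi_FD_\ell f=\Pi_F\,\pi Lw^\ell f=\pi L\,\hPi w^\ell f
=\pi L\bigl(wF(L)\bigr)^\ell\,\Pi_Ff=\A_F^{(\ell)}\Pi_Ff .
\]
This proves Theorem~\ref{thm:conj}, and with it Theorem~\ref{thm:main}.\qed

\section{Applications: nested commutators and the space of solutions}
\label{sec:appl}

\subsection{Nested commutators}

Let $\A_F:=\sum_{i\geq0}a_i\ad_B^i(-e_1)$, where
$\ad_B=[B,\cdot\,]=[-D_0/M,\cdot\,]$. The following is the formula to which
Section~4 of~\cite{BBD} is devoted.

\begin{cor}[{\cite[Theorem~3.12]{BBD}}]
We have $\A_F^{(1)}=[B,\A_F]$, and
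$\A_F^{(\ell+1)}=\frac1M[\A_F,\A_F^{(\ell)}]$ for $\ell\geq1$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:Mac} gives
$\A_F\tH_\lambda=-\sum_{\lambda\nearrow\nu}F(B_\nu-B_\lambda)\,
d_{\lambda\nu}\tH_\nu$, that is, $\A_F=\Pi_F(-e_1)\Pi_F^{-1}$.
By~\eqref{eq:De}, we have $D_1=[B,-e_1]$ and
$D_{\ell+1}=\frac1M[-e_1,D_\ell]$. It remains to conjugate these two identities
by $\Pi_F$, which commutes with $B$.
\end{proof}

\subsection{The space of solutions}

We end by proving the claim made in Remark~\ref{rmk:norm}.

\begin{prop}\label{prop:all}
The solutions of~\eqref{eq:system} are exactly the series $c(z)\,\tau_G$ with
$c(z)\in\KK\llbracket z\rrbracket$.
\end{prop}

\begin{lem}\label{lem:commutant}
If a $\KK$-linear operator $C$ on $\Lambda^\KK$ commutes with $D_\ell$ for all
$\ell\geq1$, then $C\cdot1\in\KK$.
\end{lem}

\begin{proof}
Let $k\geq1$ and $n:=2k+1$. The case $(a,b)=(k+1,k)$ of~\eqref{eq:DD} reads
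\begin{align*}
\frac1M[D_{k+1},D_k]&=\sum_{r\geq0}(qt)^rD_{k+1+r}D_{k-r}\\
&=\sum_{r=0}^{k-1}(qt)^rD_{k+1+r}D_{k-r}+(qt)^k\,\mcR_{(n,0)}.
\end{align*}
Hence $C$ commutes with $\mcR_{(n,0)}-D_n$. By
Proposition~\ref{prop:transfer}, this operator is $f\mapsto\pi Lw^n(L-1)f$. It
annihilates $1$, so it also annihilates $g:=C\cdot1$.

Write $(L-1)g=\sum_jf_jw^j$, and define $f'_j\in\Lambda^\KK$ by
$\sum_jf_j[X+Mw]\,w^j=\sum_jf'_jw^j$. Then~\eqref{eq:D} gives
\[
0=\pi Lw^n(L-1)g=\sum_jD_{n+j}f_j=\sum_j(-1)^{n+j}e_{n+j}\,f'_j.
\]
For $n$ large, all the $f'_j$ are polynomials in $e_1,\dots,e_{n-1}$, so they
all vanish. The substitution $X\mapsto X+Mw$ is invertible, and therefore
$Lg=g$. By Proposition~\ref{prop:eigen}, the eigenvalue $1$ of $L$ occurs only
in degree $0$. Thus $g\in\KK$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
The system is linear over $\KK\llbracket z\rrbracket$, so every $c(z)\tau_G$ is
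a solution. Conversely, let $\Phi$ be a solution. Define operators $C_m$ on
$\Lambda^\KK$ by $z^{-d}S_\Phi f=\sum_{m\in\ZZ}z^mC_mf$ for $f$ homogeneous of
degree $d$. By~\eqref{eq:S}, each $C_m$ commutes with $D_\ell$ for all
$\ell\geq1$. Lemma~\ref{lem:commutant} then shows that $c(z):=S_\Phi(1)$ lies
in $\KK\llbracket z\rrbracket$, so that $\Phi(z,X,0)=c(z)$. The solutions
$\Phi$ and $c(z)\tau_G$ agree at $Y=0$, and they are equal by
Section~\ref{sub:unique}.
\end{proof}

\begin{thebibliography}{DIIP26}

\bibitem[BBD25]{BBD}
H.~Ben Dali, V.~Bonzom, and M.~Do\l\k{e}ga,
\emph{Path operators and $(q,t)$-tau functions}, arXiv:2506.06036, 2025.

\bibitem[CD22]{CD}
G.~Chapuy and M.~Do\l\k{e}ga,
\emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity
for multiparametric Jack expansions}, Adv. Math. \textbf{409} (2022), 108645.

\bibitem[CGM20]{CGM}
E.~Carlsson, E.~Gorsky, and A.~Mellit,
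\emph{The $\mathbb A_{q,t}$ algebra and parabolic flag Hilbert schemes},
Math. Ann. \textbf{376} (2020), 1303--1336.

\bibitem[DIIP26]{DIIP}
M.~D'Adderio, G.~Interdonato, A.~Iraci, and R.~Pagaria,
\emph{Leaving the Hall: explicit formulas for Negu\c{t} operators},
arXiv:2608.14836, 2026.

\bibitem[GHT99]{GHT}
A.~M. Garsia, M.~Haiman, and G.~Tesler,
\emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients},
S\'em. Lothar. Combin. \textbf{42} (1999), Art. B42m.

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[Mic26]{Mic}
R.~Mickler,
\emph{On the Nazarov--Sklyanin Lax operator for Macdonald functions},
arXiv:2610.12326, 2026.

\bibitem[MM23]{MM}
R.~Mickler and A.~Moll,
\emph{Spectral theory of the Nazarov--Sklyanin Lax operator},
SIGMA \textbf{19} (2023), Paper 063.

\bibitem[Neg14]{Neg}
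A.~Negu\c{t}, \emph{The shuffle algebra revisited},
Int. Math. Res. Not. IMRN (2014), no.~22, 6242--6275.

\bibitem[NS15]{NS}
M.~Nazarov and E.~Sklyanin,
\emph{Lax operator for Macdonald symmetric functions},
Lett. Math. Phys. \textbf{105} (2015), 901--916.

\end{thebibliography}

\end{document}
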